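\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\rt}{\textup{\textsc{RETRACE}}}

\begin{document}

\title{RETRACE: A Calibration-Independent Framework for Superconducting Quantum Compilation with Two CZ Gates per SWAP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Region-selection compilers such as CREST raise execution fidelity by choosing where a circuit is routed. Whichever region they choose, each SWAP between two logical qubits costs three CZ gates, and the quality of the choice depends on the calibration. We present RETRACE, a framework that rewrites the output of any region selector and SWAP router on a two-dimensional processor. It produces Bell pairs in batches through occupied qubits and teleports the logical qubits along the original routes. We prove that the new circuit uses two CZ gates per SWAP, coupler by coupler, up to an explicit error term. That term, which also bounds the number of measurements, is of lower order for programs dominated by long-range routing. The rewriting reads no calibration data. For such programs it turns a fault-free probability $F$ into at least $F^{2/3+o(1)}$, simultaneously for all calibrations whose error rates differ by a bounded factor. On three-regular expander circuits this beats even the best possible region, layout, and SWAP schedule. The constant two is optimal. A measurement-free variant improves periodic circuits that are routed layer by layer. The results are asymptotic and concern gate and measurement errors; no experiments are reported.
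\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uperconducting} processors couple each qubit to only a few neighbors. A compiler must therefore move logical qubits across the chip, and on large circuits this movement can account for most of the noisy operations. Two decisions govern the resulting error: which couplers carry the traffic, and how many native gates each unit of traffic requires.

Region selection addresses the first decision. CREST~\cite{crest} ranks connected regions with a graph neural network trained on device outcomes, then routes within the winner using SABRE~\cite{sabre}. It reports a mean measurement-distribution fidelity of $0.21201$, against $0.17811$ for its strongest baseline. This is a gain of $19.03\%$, and an advantage persists over six measurement dates without retraining. Two limits remain, and better scoring removes neither.

\emph{First, a selector cannot outperform the best SWAP-routed program.} A SWAP spends three CZ gates to carry at most two qubits across one coupler. Every region, layout, and router inherits this price.

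\emph{Second, a calibration-driven choice carries no guarantee once the calibration changes.} A selector must be rerun on fresh data, and it can be misled when the recorded error rates differ from those present during execution.

We address both limits with \rt{}. Its input is a routed program, for example the output of CREST. Its output is an equivalent circuit with mid-circuit measurement and feed-forward that loads essentially the same couplers, with two thirds as many CZ gates. Because the comparison is made coupler by coupler, the benefit of a good region is retained and no error rates need to be known.

This paper makes three contributions:
\begin{itemize}
\item \emph{A rewriting framework for arbitrary routed programs.} We replace three CZ gates per SWAP by two, with an explicit remainder (Theorem~\ref{thm:main}). The program may interleave gates and SWAPs in any order and may fill its region completely.
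\item \emph{One guarantee for all calibrations.} When long-range routing dominates, a single output circuit improves the fault-free probability from $F$ to $F^{2/3+o(1)}$ for every calibration of bounded spread (Corollary~\ref{cor:cal}).
\item \emph{Separation and optimality.} The gain holds against a perfect region selector (Corollary~\ref{cor:oracle}), and its constant cannot be improved (Theorem~\ref{thm:tight}). For periodic circuits we also obtain gains with CREST's own instruction set (Theorem~\ref{thm:unitary}).
\end{itemize}

These are theorems about large processors in a calibrated error model. We do not claim a higher measured fidelity on CREST's 63-qubit device, which is too small for our bounds to apply.

\section{Background and Related Work}

\subsection{Quantum Compilation on Superconducting Hardware}

A processor is a connected coupling graph $G=(V,E)$ of bounded degree, with $N$ sites. Put $L=\sqrt N$. Distances count edges unless stated otherwise. We assume two-dimensional growth: for some $c>0$, the ball of radius $r$ around any site $v$ satisfies
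\begin{equation}
|B(v,r)|\ge\min\{N,cr^2\}\qquad(r\ge0).
\label{eq:growth}
\end{equation}
The $L\times L$ square lattice satisfies this with $c=1/4$, and heavy-hexagon patches of bounded aspect ratio satisfy it with a smaller constant. It follows that $G$ has diameter $O(L)$ and that $|E|=O(N)$.

A circuit has $n\le\alpha N$ logical qubits, for a fixed $\alpha<1$. Unused sites start in $|0\rangle$. Throughout, $N$ is sufficiently large, and implicit constants depend only on $c$, $\alpha$, and the degree bound unless we say otherwise.

A \emph{routed program} $P$ consists of an initial layout and a sequence of single-qubit gates, $g$ logical two-qubit gates on adjacent sites, and $s$ SWAPs. Any region selector followed by any SWAP router produces such a program. Let $s_e$ count the SWAPs on coupler $e$, and let $\tau_e$ count the crossings of $e$ by logical qubits. Then
\begin{equation}
\tau_e\le 2s_e .
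\label{eq:cross}
\end{equation}
We put an \emph{idle token} on every unused site and call the logical qubits tokens as well. The $N$ tokens trace walks in $G$ of total length $2s$.

A CNOT costs one CZ, and any two-qubit gate costs $O(1)$. We repeatedly use the following standard fact.

\begin{lemma}[Direct access]\label{lem:access}
Any two-qubit gate, including an exchange, can be applied to two sites at distance $d$ with $O(d)$ CZ gates, acting as the identity on all other sites.
\end{lemma}
\begin{proof}
Swap one operand along a shortest path until it neighbors the other, apply the gate, and undo the SWAPs.
\end{proof}

\subsection{Related Work}

Mapping research has mainly optimized the choice of SWAPs. Search heuristics use upcoming interactions~\cite{zulehner,sabre}, exact methods solve constraint or integer programs~\cite{olsq,nannicini}, and the problem is NP-hard already on a path~\cite{ito}. Noise-adaptive methods add calibration data~\cite{murali}. CREST and the QSteed and HAQA selectors evaluated in~\cite{crest} move part of this decision to an earlier stage. We treat the outputs of such methods as inputs.

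A second line of work counts nonlocal resources between two parties. Teleportation moves a qubit with one Bell pair~\cite{teleport}, and one CNOT with classical communication suffices to teleport a qubit~\cite{collins}. Harrow showed that two CNOTs equal one SWAP when entanglement is available as a catalyst~\cite{harrow}. The ratio $2/3$ is thus known for a single link with free local operations. On a chip, those local operations are themselves noisy CZ gates and need sites of their own.

A third line applies teleportation to routing. The closest earlier construction is that of B\"aumer \emph{et al.}~\cite{baumer}, which implements a CNOT across $m$ ancillas with $m+1$ CNOTs and $m$ mid-circuit measurements. Each ancilla must start in $|0\rangle$. Related schemes reduce depth by using ancillas throughout the processor~\cite{devulapalli,beaudrap,dur}, or study routing with Bell pairs supplied between distant sites~\cite{padda}. If a measurement is at least half as noisy as a CZ, one measurement per site cancels the saving over a fully utilized SWAP. Table~\ref{tab:cost} summarizes the comparison.

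\begin{table}[!t]
\centering
\caption{Cost of Carrying One Qubit across One Coupler}
\label{tab:cost}
\footnotesize
\begin{tabular}{@{}lccc@{}}
\toprule
Method & CZ gates & Measurements & Empty path\\
\midrule
SWAP routing & $\ge 3/2$ & $0$ & no\\
Move into $|0\rangle$ & $2$ & $0$ & yes\\
Entanglement swapping & $1$ & $1$ & yes\\
RETRACE (amortized) & $1+o(1)$ & $o(1)$ & no\\
\bottomrule
\end{tabular}
\end{table}

Our construction also draws on familiar tools: CNOT ladders on a line~\cite{kutin}, cancellation of the unknown contents of borrowed qubits~\cite{barenco}, and randomized path rounding~\cite{rt87}. The contribution is the simulation of an entire routed program, with coupler-wise accounting and with all storage and local operations charged.

\section{Methodology}

\subsection{Motivation}

Replacing SWAPs by teleportation raises three difficulties. Bell pairs must be distributed through sites that hold data. Arriving qubits need storage, although the program may direct many gates to one small area. Finally, the new traffic must follow the old couplers, since another route could be noisier.

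Section~\ref{sec:bus} resolves the first difficulty by batching. Section~\ref{sec:reserve} creates vacancies without changing the routes. Section~\ref{sec:replay} schedules the movements and assigns batches to routes.

\subsection{Overview}

Set $\delta=N^{-1/32}$, so that $L=\delta^{-16}$, and define
\begin{equation}
\begin{gathered}
\rho=\delta L,\quad K=\lceil\delta^2L\rceil,\quad \ell=\lceil\delta^3L\rceil,\\
b=\delta^4L,\quad Q=\lfloor c\delta^3N/32\rfloor .
\end{gathered}
\label{eq:param}
\end{equation}
\rt{} divides the chip into cells of radius $b$. It replaces up to $\ell$ steps of a walk by one teleportation, and it produces Bell pairs $K$ at a time. Operands are stored within distance about $\rho$ of their original gate location. After every $Q$ gates, all qubits are brought back into step with $P$.

\begin{lemma}[Cells]\label{lem:cells}
For $1\le b\le L/\sqrt c$, the sites can be partitioned into $M=O(N/b^2)$ cells. Each cell has at least $cb^2/4$ sites, all within distance $b$ of its center.
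\end{lemma}
\begin{proof}
Choose a maximal set of centers at pairwise distance greater than $b$, and assign each site to a nearest center. Maximality gives the radius bound. Each cell contains the ball of radius $b/2$ around its center, so \eqref{eq:growth} gives the size bound.
\end{proof}

With the parameters \eqref{eq:param}, $M=O(\delta^{-8})$, and each cell has $\Omega(\delta^8N)$ sites.

\subsection{Batched Entanglement through Occupied Qubits}
\label{sec:bus}

The first component treats a path as a linear filter over $\mathbb F_2$. The sender applies the inverse filter in advance, so one CNOT ladder delivers one bit. The lemma holds for any cell radius $b$ and any batch size $K$.

\begin{lemma}[Batch]\label{lem:bus}
Let $C\ne C'$ be cells joined by a walk of at most $h\le N$ edges. Take $K$ distinct sites in $C$ and pair them with $K$ distinct sites in $C'$. There is a unitary circuit that applies a prescribed rotation $e^{-i\theta Z\otimes Z/2}$ to each pair and acts as the identity elsewhere. It uses at most $K+8h$ CZ gates on each coupler of the walk, plus $O(Kb\log N)$ further CZ gates.
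\end{lemma}

\begin{proof}
Extract from the walk a simple path from $C$ to $C'$ whose interior $v_1,\dots,v_m$ avoids both cells. If $m=0$, use Lemma~\ref{lem:access} for each pair. Otherwise let $\nu$ be the least power of two with $\nu\ge m$, so $\nu<2h$. We use only CNOTs and phase rotations, so it suffices to follow computational basis states. Additions below are modulo two.

\emph{Passes.} Let $r\in\mathbb F_2^m$ be the contents of the interior. A \emph{pass} with input bit $u$ adds $u$ to $r_1$ and then adds $r_{i-1}$ to $r_i$ for $i=2,\dots,m$, in that order. It uses each interior coupler once. With input zero it maps $r$ to $\Phi r$, where $\Phi=(I+S)^{-1}$ and $S$ is the shift matrix with $S^m=0$. Since
\[
(I+S)^\nu=I+S^\nu=I,
\]
we have $\Phi^\nu=I$. Hence $J_t=(\Phi^tr)_m$ depends only on $r$ and on $t\bmod\nu$.

Now apply inputs $u_1,\dots,u_k$. By linearity, the state after pass $t$ is $\Phi^tr+\tilde r(t)$, where
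\[
\tilde r_i(t)=\tilde r_i(t-1)+\tilde r_{i-1}(t),\quad \tilde r_0(t)=u_t,\quad \tilde r_i(0)=0 .
\]
Writing $U(z)=\sum_tu_tz^t$, this gives
\[
\sum_t\tilde r_i(t)z^t\equiv U(z)(1+z)^{-i}\pmod{z^{k+1}}.
\]
For bits $x_1,\dots,x_k$, choose $U\equiv(1+z)^m\sum_tx_tz^t$ modulo $z^{k+1}$. Then $\tilde r_m(t)=x_t$ for every $t\le k$. If $k\ge m$, then also
\begin{equation}
\tilde r_i(k)=\sum_{j=0}^{m-i}\binom{m-i}{j}x_{k-j}.
\label{eq:residue}
\end{equation}

\emph{Sending a list.} The polynomial $(1+z)^m$ is a product of at most $1+\log_2m$ factors $1+z^{a}$, with $a$ a power of two. Each factor can be applied in place by adding $x_{t-a}$ to $x_t$ in decreasing order of $t$. Leading zeros remain zero, so a list can be padded at the front without using qubits.

For a list whose length $k$ is a multiple of $\nu$, let \textsc{Send} apply these factors, run $k$ passes with the resulting bits as inputs, and undo the factors. After pass $t$, site $v_m$ holds $x_t+J_t$. At the end, the list is restored and the interior holds $r+f$. By \eqref{eq:residue}, $f$ is a function of the last $\nu$ entries alone, and this function is the same for every such $k$.

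\emph{The circuit.} Pad the $K$ bits in $C$ at the front to length $k=\nu\lceil K/\nu\rceil$. For each genuine entry $x_t$, let $y_t$ be its partner in $C'$ and $\theta_t$ its angle.
\begin{enumerate}
\item Run $\nu$ passes with input zero. After pass $j$, add $v_m$ to every $y_t$ with $t\equiv j\pmod\nu$.
\item \textsc{Send} the whole list. After the pass of a genuine entry $x_t$, add $v_m$ to the partner site, apply $R_z(\theta_t)$ there, and add $v_m$ again.
\item \textsc{Send} the last $\nu$ entries.
\item Repeat step 1.
\end{enumerate}
Step 1 restores $r$ and leaves $y_t+J_t$ on each partner site. The rotation in step 2 therefore acts on $x_t+y_t$, which gives the required phase. Step 3 changes the interior from $r+f$ back to $r$, and step 4 restores every $y_t$.

There are $k+3\nu\le K+8h$ passes. All other CNOTs, of which there are $O(K\log N)$, join sites at distance at most $2b+1$. Lemma~\ref{lem:access} implements them.
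\end{proof}

With $\theta=\pi/2$, each rotation is a CZ up to single-qubit Clifford gates. Applied to empty sites, the lemma therefore creates $K$ Bell pairs without measuring the path or changing its contents.

\subsection{Reserve Selection}
\label{sec:reserve}

Spreading the layout to make room would move traffic onto different couplers. Instead, we vacate the positions of a small random set of tokens.

The \emph{checkpoints} of $P$ are its beginning, its end, and the moments after logical two-qubit gates $Q,2Q,\dots$. They divide $P$ into at most $g/Q+1$ \emph{epochs}, each with at most $Q$ such gates.

\begin{lemma}[Reserve]\label{lem:reserve}
Suppose $g\le2^{L}$. Put each token in a set $R$ independently with probability $\delta$. With probability at least $1/2$:
\begin{enumerate}
\item $|R|\le2\delta N$;
\item at most $8\delta g$ logical two-qubit gates have an operand in $R$;
\item at every checkpoint, every cell $C$ contains at least $\delta|C|/2$ tokens of $R$.
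\end{enumerate}
\end{lemma}
\begin{proof}
By a Chernoff bound, the first property fails with probability at most $e^{-\delta N/3}$. The count in the second has expectation at most $2\delta g$, so that property fails with probability at most $1/4$. For one cell and one checkpoint, the third fails with probability at most
\[
e^{-\delta|C|/8}=e^{-\Omega(N^{23/32})}.
\]
A union bound over at most $N(2^{\sqrt N}+2)$ choices finishes the proof.
\end{proof}

Fix such a set $R$. A logical qubit is \emph{regular} if it lies outside $R$ and \emph{displaced} otherwise. A logical two-qubit gate is regular if both operands are.

Every logical qubit receives a distinct \emph{carrier}, a token outside $R$ whose walk it will follow. A regular qubit is its own carrier. The displaced qubits receive the idle tokens outside $R$ with the shortest walks. At least $(1-\alpha)N/2$ idle tokens are available and at most $2\delta N$ are needed. The chosen walks thus have total length at most $8\delta s/(1-\alpha)$.

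Let $\tau'_e$ count crossings of $e$ by carriers, and write $x^+=\max\{x,0\}$. We have shown that
\begin{equation}
\sum_e(\tau'_e-\tau_e)^+=O(\delta s),\qquad \sum_e\tau'_e\le2s .
\label{eq:carrier}
\end{equation}

\subsection{Route Replay}
\label{sec:replay}

\subsubsection{Legs and Hops}
Cut each carrier's walk at every checkpoint and at every regular gate on that token. Call the resulting parts \emph{legs}. Cut each leg into pieces of $\ell$ steps, with at most one shorter piece. A piece whose endpoints lie in different cells is a \emph{hop}; the other pieces are discarded. The number of hops is at most
\begin{equation}
\Lambda=\frac{2s}{\ell}+N\Big(\frac gQ+1\Big)+2g .
\label{eq:hops}
\end{equation}

A hop is executed by teleporting the qubit between its two cells. This consumes one stored Bell pair, one CNOT within the source cell, two measurements, and a Pauli correction. The two measured sites are reset, and the qubit now occupies the remote half of the pair.

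\subsubsection{Bell-Pair Supply}
For each unordered pair of cells, divide the hops joining them into groups of $K$, with at most one smaller group. From each group choose one \emph{representative} hop uniformly and independently.

Each group supplies one batch of $K$ Bell pairs, created by Lemma~\ref{lem:bus} along the walk of its representative. A batch is created when a hop finds the stock for its two cells empty. Pairs joining the same cells are interchangeable, so the groups supply exactly the batches needed.

\subsubsection{Schedule}
We maintain the following invariant: \emph{at every checkpoint, each logical qubit is stored in the cell that contains its carrier.} To establish it initially, exchange each displaced qubit with the empty site of its carrier.

Within an epoch, process the logical gates in their original order. Single-qubit gates act wherever the qubit is stored. A two-qubit gate that is not regular is applied by direct access. For a regular gate, treat each operand in turn:
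\begin{enumerate}
\item If it is parked, exchange it with an empty site in the cell where its pending leg begins.
\item Execute the hops of that leg.
\item \emph{Park} it in a cell that meets $B(v,\rho)$, where $v$ is its site at this gate in $P$. A cell $C$ accepts at most $\lfloor\delta|C|/8\rfloor$ parked qubits.
\end{enumerate}
Then apply the gate by direct access. Parking, leaving a parking place, and applying the gate each involve distance $O(\rho)$.

At the end of the epoch, every qubit has one pending leg. Form a directed multigraph on the cells, with an arc from each qubit's present cell to the cell where that leg ends. Decompose it into cycles, including loops, and paths. Each path should start at a cell with more outgoing than incoming arcs and end at a cell with more incoming than outgoing arcs. Process these cycles and paths one at a time, following their arcs in order and performing steps 1 and 2 for each arc. This restores the invariant, and no qubit counts as parked afterward.

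After the last epoch, reset any unused Bell pairs. Exchange each regular qubit into its final site in $P$; these exchanges stay within cells. Then do the same for the displaced qubits. Call the complete circuit $P'$.

\begin{lemma}[Feasibility]\label{lem:feasible}
The schedule always finds the parking places and empty sites that it needs. For every sequence of measurement outcomes, $P'$ implements the same logical operation as $P$, with the same initial and final layouts.
\end{lemma}
\begin{proof}
A cell $C$ offers at least $\delta|C|/16$ parking places. By \eqref{eq:growth}, the cells meeting $B(v,\rho)$ together offer at least $c\delta^3N/16\ge2Q$. At most $2Q$ qubits are parked in an epoch, including the one being placed, so a place is available.

Carriers lie outside $R$. At a checkpoint, a cell $C$ therefore stores at most $(1-\delta/2)|C|$ logical qubits. During the gates of an epoch, it gains only parked qubits and at most one qubit in transit.

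Now consider the end of the epoch. After each completed path or cycle, the occupancy of $C$ lies between its values before and after this stage. While a path or cycle is being processed, it exceeds the larger value by at most one. Thus $C$ never stores more than $(1-3\delta/8)|C|+1$ logical qubits.

A cell also stores at most $MK$ halves of Bell pairs, including any batch being created. Moreover,
\[
\frac{MK}{\delta|C|}=O\!\left(\frac{\delta^{-6}L}{\delta^9L^2}\right)=O(\delta).
\]
Hence enough empty sites remain.

Teleportations and exchanges preserve the logical state, and batches act trivially on it. The logical gates are applied in their original order. In the last step, a qubit already at its final site is never moved again, because the final sites are distinct.
\end{proof}

\section{Analytical Evaluation}

We first bound the load on each coupler and translate the bound into fidelity. We then compare with perfect region selection, prove optimality, and examine what remains without mid-circuit measurement.

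\subsection{Evaluation Setup}

\paragraph{Error model}
Each CZ, preparation, reset, and measurement fails independently. An operation with failure probability $\varepsilon$ has weight $-\ln(1-\varepsilon)$. Consecutive single-qubit gates, including Pauli corrections, are merged, and their error is included in the next CZ or measurement. Idle decoherence and crosstalk are not modeled.

A \emph{calibration} assigns these weights. Write $w_e>0$ for the weight of a CZ on $e$, and $\omega$ for the largest weight of any operation. The \emph{spread} is $\kappa=\omega/\min_ew_e$. If $W(P)$ is the total weight of a circuit, its fault-free probability is $F(P)=e^{-W(P)}$.

\paragraph{Baselines}
A routed program pays three CZ gates per SWAP. By \eqref{eq:cross},
\begin{equation}
W(P)\ge3\sum_es_ew_e\ge\frac32\sum_e\tau_ew_e .
\label{eq:base}
\end{equation}
The outer inequality remains valid if a SWAP with an empty site is implemented with only two CZ gates.

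\paragraph{Metrics}
CREST reports $H(p,q)=(\sum_x\sqrt{p(x)q(x)})^2$ for the ideal distribution $p$ and observed distribution $q$. In our model $q=Fp+(1-F)r$ for some distribution $r$, so $H\ge F$. If $r$ is uniform, as in the white-noise approximation, Cauchy--Schwarz also gives
\[
H\le q(\operatorname{supp}p)\le F+2^{-n}|\operatorname{supp}p| .
\]
For sparse outputs under that approximation, a gain in $F$ is therefore a gain in $H$, up to the last term. In general, we compare the lower bounds on $H$ that the calibration certifies.

\subsection{Overall Compilation Quality}

\begin{theorem}\label{thm:main}
Let $P$ be any routed program with $g\le2^{\sqrt N}$. In expected polynomial time, and without calibration data, one can construct an equivalent circuit $P'$ on the same processor with the same initial and final layouts. If $P'$ uses $u_e$ CZ gates on coupler $e$, and $\mu$ mid-circuit measurements and resets, then
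\begin{equation}
\sum_e(u_e-\tau_e)^++\mu=O(\Gamma),
\label{eq:main}
\end{equation}
where
\[
\Gamma=N^{-1/32}\log N\,\big(s+(g+N)\sqrt N\big).
\]
In particular, \eqref{eq:main} holds with $2s_e$ in place of $\tau_e$.
\end{theorem}

\begin{proof}
Use the construction of Section~III, which is correct by Lemma~\ref{lem:feasible}. We divide its operations into four classes.

\emph{Main load of full groups.} Let $X_e$ be $K$ times the number of full groups whose representative uses $e$. A group containing $j$ hops that use $e$ contributes $K$ with probability $j/K$. Hence
\[
\mathbb EX_e\le\tau'_e,\qquad \operatorname{Var}X_e\le K\tau'_e .
\]
It follows that $\mathbb E(X_e-\tau'_e)^+\le\sqrt{K\tau'_e}$. By Cauchy--Schwarz and \eqref{eq:carrier},
\[
\mathbb E\sum_e(X_e-\tau'_e)^+\le\sqrt{2K|E|s}\le\delta s+\frac{K|E|}{2\delta}.
\]
The right side is $O(\delta s+\delta NL)$. With probability at least $1/2$, the sum is at most twice this bound. Combining with \eqref{eq:carrier} gives $\sum_e(X_e-\tau_e)^+=O(\Gamma)$.

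\emph{Other costs of full groups and hops.} Beyond its contribution to the $X_e$, a full group costs at most $8\ell^2+O(Kb\log N)$ CZ gates, by Lemma~\ref{lem:bus}. Since $\ell^2/K=O(b)$, this is $O(b\log N)$ per hop. A teleportation adds $O(b)$ CZ gates. The total is $O(b\Lambda\log N)$.

By \eqref{eq:param}, $b/\ell\le\delta$ and $bN/Q=O(\delta L)$. Thus \eqref{eq:hops} gives
\[
b\Lambda=O\big(\delta s+\delta L(g+N)\big),
\]
and this class costs $O(\Gamma)$. Also, $\mu\le4\Lambda+N=O(\Gamma)$.

\emph{Incomplete groups.} There are at most $M^2$ of these. Each costs $O(K\ell+\ell^2+Kb\log N)$, so together they cost
\[
O(\delta^{-11}L^2\log N)=O(\delta^5NL\log N).
\]

\emph{Direct access.} Each regular gate costs $O(\rho)=O(\delta L)$, including parking and the later departure of its operands. The at most $8\delta g$ other two-qubit gates cost $O(L)$ each. The initial and final exchanges cost $O(\delta NL+Nb)$.

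The last three classes together cost $O(\Gamma)$, which proves \eqref{eq:main}. The required properties of $R$ and of the representatives can be checked in polynomial time. Each choice succeeds with probability at least $1/2$, so we resample until it does. All other steps take time polynomial in $N$ and the length of $P$.
\end{proof}

\subsection{Robustness across Calibration Updates}

Theorem~\ref{thm:main} bounds gate counts on individual couplers. We can therefore apply any calibration after the circuit has been fixed.

\begin{corollary}\label{cor:cal}
The single circuit $P'$ satisfies, for every calibration,
\begin{equation}
W(P')\le\tfrac23W(P)+O(\omega\Gamma).
\label{eq:cal}
\end{equation}
If $s/\big((g+N)N^{15/32}\log N\big)\to\infty$, then for every fixed $\kappa_0$,
\[
F(P')\ge F(P)^{2/3+o(1)}
\]
uniformly over all calibrations of spread at most $\kappa_0$.
\end{corollary}
\begin{proof}
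Initial preparation and final readout cost $O(\omega N)$. Hence \eqref{eq:main} gives
\[
W(P')\le\sum_e\tau_ew_e+O(\omega\Gamma).
\]
Now \eqref{eq:base} gives \eqref{eq:cal}. The hypothesis implies $\Gamma=o(s)$, while $W(P)\ge3s\omega/\kappa_0$.
\end{proof}

The guarantee applies to the true error rates on any execution date, even if they were never measured. When a calibration is available, the compiler can also evaluate both circuits and keep the better one, so the modeled fidelity never decreases.

To indicate the scale of the exponent, CREST's reported means satisfy $0.21201\approx0.17811^{0.90}$. A further exponent of $2/3$ would take a fault-free probability of $0.21$ to about $0.35$. This illustrates the limiting bound and is not a prediction for that device.

\subsection{Comparison with Perfect Region Selection}

The hypothesis of Corollary~\ref{cor:cal} holds automatically for large instances of one of CREST's benchmark types. A three-regular graph on $n$ vertices is an \emph{$\eta$-expander} if every set $A$ of at most $n/2$ vertices has at least $\eta|A|$ outgoing edges. A random three-regular graph has this property with high probability, for an absolute $\eta>0$~\cite{bollobas}.

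\begin{lemma}\label{lem:expander}
Fix $\eta>0$ and $\alpha_0>0$. On the $L\times L$ lattice, suppose a routed program on $n\ge\alpha_0N$ qubits applies a gate to every edge of a three-regular $\eta$-expander. Then $s=\Omega(N^{3/2})$, with a constant depending on $\eta$ and $\alpha_0$.
\end{lemma}
\begin{proof}
Consider the initial layout. A column holds at most $L$ qubits, so at least $n/(3L)-1$ vertical cuts have between $n/3$ and $2n/3$ qubits on their left. Each such cut separates at least $\eta n/3$ interacting pairs. The initial distances of these pairs therefore sum to $\Omega(n^2/L)$.

The two qubits of a pair at distance $d$ must together travel at least $d-1$ steps. Each qubit belongs to three pairs, and the total travel is at most $2s$. Hence $6s\ge\Omega(n^2/L)-3n/2$.
\end{proof}

\begin{corollary}\label{cor:oracle}
In the setting of Lemma~\ref{lem:expander}, suppose the circuit has $O(n)$ two-qubit gates and the calibration has bounded spread. Let $F^*$ be the largest fault-free probability over all regions, layouts, and SWAP schedules. Then an equivalent circuit exists with
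\[
F\ge(F^*)^{2/3+o(1)} .
\]
Every routed program $P$ for this circuit, including CREST's, can be efficiently improved to $F(P)^{2/3+o(1)}$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:expander}, every routed program satisfies the hypothesis of Corollary~\ref{cor:cal}. Apply that corollary to an optimal program or to the given one.
\end{proof}

Thus even an exact scorer, an exhaustive candidate menu, and an optimal SWAP router cannot match the rewritten optimum. The first statement asserts existence; it does not compute the optimal routed program.

\subsection{Optimality of the Constant}

The lower bound uses the standard Schmidt-rank method~\cite{nielsen}.

\begin{theorem}\label{thm:tight}
For even $L$, there is a routed program on the $L\times L$ lattice with $n=N/2$ and $s=N^{3/2}/8$ that has the following property. Every exactly equivalent circuit with the same initial and final layouts uses at least $2s$ CZ gates, even with ancillas, measurements, and feed-forward.
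\end{theorem}
\begin{proof}
Fill $L/2$ rows. In each, exchange the left and right halves, preserving their internal order, with $(L/2)^2$ SWAPs. Every SWAP moves both operands toward their destinations, so the total displacement is $2s$.

Fix a vertical cut across which $k$ qubits change sides. Maximally entangle each input with a reference qubit on its own side. The initial Schmidt rank across the cut is one, and the final rank is at least $2^k$. Along any measurement branch, operations on one side cannot increase the rank, and a CZ across the cut can at most double it. At least $k$ CZ gates therefore cross the cut. Different vertical cuts contain disjoint couplers, and the values of $k$ sum to $2s$.
\end{proof}

Here $\Gamma=o(s)$, so Theorem~\ref{thm:main} is asymptotically tight on this family.

\subsection{Ablation: Removing Mid-Circuit Measurement}

For Clifford circuits with terminal readout, $P'$ is again Clifford, and all Pauli corrections can be deferred to classical post-processing. We now remove mid-circuit measurement altogether for a narrower class of circuits.

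Consider $T$ layers of disjoint $ZZ$ rotations, separated by arbitrary single-qubit gates. Suppose the interacting pairs repeat with period $\Delta$, where $\Delta$ divides $T$; angles may vary. This covers repeated CZ or CNOT layers and repeated QAOA rounds.

Call a routed program \emph{layer-ordered} if it finishes each layer before starting the next, as SABRE does when barriers separate the layers. Call it \emph{staged} if, in addition, no SWAP occurs between two gates of the same layer.

\begin{theorem}\label{thm:unitary}
Fix a bound on the spread, and let the calibration be given. From a layer-ordered program $P$, one can construct in polynomial time a circuit $P''$ with the same output distribution and no mid-circuit measurement, such that
\[
W(P'')\le\frac{2m_\Delta}{3\Delta}\,\frac{T}{T-\Delta+1}\,W(P)+O(\omega TN^{7/5}\log N).
\]
Here $m_\Delta=\lfloor(\Delta+1)^2/4\rfloor$, which improves to $\lfloor\Delta^2/4\rfloor$ if $P$ is staged. The implicit constant also depends on the bound on the spread.
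\end{theorem}

\begin{proof}
Let $d_w$ denote shortest-path distance under the weights $w_e$.

\emph{Executing a layer in a fixed layout.} Use Lemma~\ref{lem:cells} with $b=N^{2/5}$, so that $M=O(N^{1/5})$. Gates within one cell use direct access. For each pair of cells, apply Lemma~\ref{lem:bus} to all gates joining them, along a minimum-weight path between their centers.

This path has $O(L)$ edges because the spread is bounded. Its weight exceeds the $d_w$-distance of any pair it serves by at most $2b\omega$. The layer therefore costs at most the sum of its $d_w$-distances, plus
\[
O\big(\omega(Nb\log N+M^2L^2)\big)=O(\omega N^{7/5}\log N).
\]

\emph{Choosing the layout.} Let $\lambda_t$ be the layout of $P$ just after layer $t$, with $\lambda_0$ the initial layout. Let $D_t$ be the total weighted travel of logical qubits between $\lambda_{t-1}$ and $\lambda_t$. By \eqref{eq:base}, $\sum_tD_t\le\frac23W(P)$.

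Put $k=\lceil\Delta/2\rceil$. For $0\le t\le T-\Delta$, evaluate layers $t+1,\dots,t+\Delta$ in the single layout $\lambda_{t+k}$. The operands of a gate are adjacent when $P$ executes it. Their distance in $\lambda_{t+k}$ is thus at most $\omega$ plus their travel between these two moments.

Gates in a layer are disjoint. Apart from an $O(\omega N)$ term, the distances in layer $t+j$ therefore sum to at most
\[
\sum_{i=j}^{k}D_{t+i}\quad(j\le k),\qquad
\sum_{i=k+1}^{j}D_{t+i}\quad(j>k).
\]
If $P$ is staged, the first sum can start at $i=j+1$. Summed over $j$, the coefficients of the $D_{t+i}$ total
\[
\binom{k+1}{2}+\binom{\Delta-k+1}{2}=\Big\lfloor\frac{(\Delta+1)^2}{4}\Big\rfloor
\]
in the layer-ordered case. In the staged case they total $k$ less, namely $\lfloor\Delta^2/4\rfloor$.

Average over the $T-\Delta+1$ windows. In some window, the distances sum to at most
\[
\frac{2m_\Delta W(P)}{3(T-\Delta+1)}+O(\omega\Delta N).
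\]
Every window contains one complete period. Use the best window's layout for all $T/\Delta$ periods, and execute each layer as above.
\end{proof}

For staged programs, the factor $2m_\Delta/(3\Delta)$ equals $4/9$, $2/3$, and $4/5$ at periods three, four, and five. For layer-ordered programs of period three it equals $8/9$.

Suppose the three layers form an expander as in Lemma~\ref{lem:expander}. Applying that lemma to each period gives $W(P)=\Omega(\omega TN^{3/2})$. As $N$ and $T$ grow, $P''$ therefore reaches $F(P)^{4/9+o(1)}$ against staged programs and $F(P)^{8/9+o(1)}$ against layer-ordered programs, whatever region they use.

\subsection{Computational Overhead}

\rt{} requires no training data or device executions, and a calibration update requires no recomputation of $P'$. It uses existing sites of the processor, possibly outside the selected region. At most $M^2K=O(N^{15/16})$ sites hold Bell pairs at any time. By \eqref{eq:hops}, the number of mid-circuit measurements is
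\[
O\big(sN^{-13/32}+gN^{3/32}+N\big).
\]
The schedule is sequential, and we give no guarantee that it preserves depth.

\section{Discussion and Conclusion}

\rt{} rewrites the output of any region selector and SWAP router. For programs dominated by long-range routing, it lowers the error exponent by one third for all calibrations of bounded spread at once. This constant is optimal among layout-preserving rewritings. On three-regular expander circuits, it exceeds what any improvement to region scoring or SWAP routing can achieve.

The result has three limitations. The relative remainder decays only as $N^{-1/32}\log N$ even in the expander case, so the bounds give no advantage at present device sizes. The error model omits idle decoherence and crosstalk, and a deeper circuit with stored Bell pairs would suffer more from the former. Finally, the general theorem uses mid-circuit measurement and feed-forward, which CREST's experiments did not use; without them, our guarantee covers only the periodic programs of Theorem~\ref{thm:unitary}. Reducing the remainder, controlling depth, and obtaining the general rewriting without measurements are the main questions left by this analysis.

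\end{document}
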